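# The universal Maslov class of unitary groups over division rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramer and Tent constructed a Maslov class for hyperbolic unitary groups over infinite division rings. They identified its central extension for symplectic groups and conjectured that in general it is given by Sharpe's map. We refine their class and show that, in every rank and characteristic, the refinement is universal among central extensions split over the Siegel parabolic. This gives an unstable Sharpe sequence and proves the conjecture. We also compute the Schur multiplier of the quasi-split groups $SU_{2n}$ in characteristic not 2. Finally, we prove a Milnor–Wood inequality for the Maslov class and, over every infinite field, determine its exact range on surfaces of each genus.

## 1. Introduction

Throughout, $D$ is an infinite division ring of any characteristic with an involution $a\mapsto\bar a$, possibly trivial. Write $a^*$ for the conjugate transpose of a matrix, and $a^{-*}=(a^*)^{-1}$. Let $S_n$ be the additive group of hermitian $n\times n$ matrices and $S_n^\times$ the set of invertible ones. The Dieudonné determinant $\det:GL_n(D)\to K_1=(D^\times)^{\rm ab}$ has kernel $SL_n=[GL_n,GL_n]$, which is perfect for $n\ge2$. For $t\in S_n$ and $a\in GL_n$ put
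$$
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad x(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad y(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad \ell(a)=\begin{pmatrix}a&0\\0&a^{-*}\end{pmatrix}.
$$
Let $G=G_n$ be the isometry group of $h(u,v)=u^*wv$ on $M=D^{2n}$. Let $E=E_n$ be the elementary subgroup, generated by all $x(t)$ and $y(t)$. Put
$$P=x(S_n)\rtimes\ell(GL_n),\qquad Q=x(S_n)\rtimes\ell(SL_n).$$
For the trivial involution, $G=E=Sp_{2n}(D)$. After scaling, these are all the groups of [KT] over infinite $D$, apart from the orthogonal groups, whose Maslov class is zero.

Let $W$ be the Witt group of hermitian forms over $D$. Let $II\subseteq W$ consist of the even-dimensional classes with trivial signed discriminant. For the trivial involution, $II=I^2(D)$.

### Previous results

* Kramer and Tent [KT] construct a stable class $m\in H^2(G;W)$ and reduce it on $E$ to $\widetilde m:H_2(E)\to II$. For symplectic groups they show that $\widetilde m$ sends Steinberg symbols to Pfister forms [KT, 9.4], extending [Ne], [Ba] and [PPS]. They conjecture [KT, 9.13] that, "in most cases", $\widetilde m$ is the composite $KU_2\to L_0\to II$ coming from Sharpe's sequence $K_2(D)\to KU_2\to L_0\to0$.
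* Sharpe's sequence [Sh], [HO, 5.6D] and its extension by Karoubi [Ka] concern the stable groups. Barge and Lannes [BL] relate this theory to a Maslov index for stable symplectic groups over commutative rings; see also [Pi]. Nori [No] proved a universal property of the symplectic Maslov index.
* Deodhar [De] proved that $H_2(SU_{2n}(K/F))$ is a quotient of $H_2(SL_2F)$ for a separable quadratic extension $K/F$.
* Let $\|q\|$ be the least dimension of a form representing $q\in W$. For representations of a genus $g$ surface group in $SL_2(F)$, Dymara and Januszkiewicz [DJ, Theorems B and C] prove $\|m(\rho)\|\le4(g-1)+2$. They realise every element of $I^2(F)$ of norm at most $4(g-1)$, and obtain the exact range for $F=\mathbb Q$.

### New results

Let $B$ be the Grothendieck group of invertible hermitian matrices under $\oplus$, modulo the congruences $t\sim ata^*$ with $\det a=1$. Write $\langle t\rangle$ for the class of $t$, and put
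$$V=\ker(\operatorname{rank}:B\to\mathbb Z),\qquad L_0=\ker(\det:V\to K_1).$$
These are Karoubi's and Sharpe's groups, respectively.

**Theorem A.** *There is a class $\mu\in H^2(G_n,P;V)$, compatible with stabilisation, whose image in $H^2(G_n;W)$ is $m$. Let $E_n\le\Gamma\le G_n$, with $\Gamma=G_1$ if $n=1$.*

1. *The map $\mu:H_2(\Gamma,P\cap\Gamma)\to V$ is an isomorphism. Every central extension of $\Gamma$ by an abelian group $A$, with a splitting over $P\cap\Gamma$, is induced from $\mu$ by a unique homomorphism $V\to A$.*
2. *The sequence $H_2(P\cap\Gamma)\to H_2(\Gamma)\xrightarrow{\mu}L_0\to0$ is exact. For $\Gamma=E_n$ and $n\ge2$, one may replace $P\cap\Gamma$ by $Q$.*
3. *If $D$ has infinite centre, there are exact sequences*
$$H_2(GL_n)\to H_2(G_n)\to L_0\to0\quad(n\ge1),$$
$$H_2(SL_n)\to H_2(E_n)\to L_0\to0\quad(n\ge2).$$

**Theorem B (the Kramer–Tent conjecture).** *On $KU_2=H_2(E_\infty)$, the homomorphism $\mu$ is Sharpe's map, with the sign convention of §6. For every $n\ge1$, the class $\widetilde m$ is the composite*
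$$H_2(E_n)\to KU_2\to L_0\to II.$$
*It is surjective for $n\ge2$.*

Examples in §6 show that surjectivity can fail for $n=1$, and that $\mu$ can be strictly finer than $m$.

**Theorem C.** *Let $K=F(\sqrt d)$ be a quadratic extension of an infinite field of characteristic not 2. Let $\nu$ be the Witt class of $\operatorname{diag}(1,-d)$, and write $I^j=I^j(F)$. For $n\ge2$,*
$$H_2(SU_{2n}(K/F))\cong K_2(F)\times_{\nu I^2/\nu I^3}\nu I^2,$$
*and the second projection is the Maslov class. In particular, there is an exact sequence $0\to\nu I^3\to H_2(SU_{2n})\to K_2(F)\to0$.*

**Theorem D.** *Let $\Sigma$ be a closed oriented surface of genus $g\ge1$. For $\rho:\pi_1\Sigma\to G_n$, put $m(\rho)=m(\rho_*[\Sigma])$.*

1. *$m(\rho)$ is the Witt class of the cup product form on $H^1(\Sigma;M_\rho)$.*
2. *$m(\rho)\in II$ and $\|m(\rho)\|\le4n(g-1)$.*
3. *If $D$ is commutative, every $q\in II$ with $\|q\|\le4n(g-1)$ occurs.*

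The symplectic case of Theorem A is close to the work cited above. What is new is the unstable statement for all infinite division rings. Theorem D closes the gap in [DJ] and extends the result to all ranks and to unitary groups. Over $\mathbb R$, its first part goes back to Meyer [Me].

## 2. Preliminaries

**Lemma 1.** *Let $S$ be an infinite abelian group, and let $f(s)=b(s,\dots,s)$, where $b:S^k\to A$ is multi-additive and $k\ge1$. If $f$ has a constant value $c$ on $S\setminus\{0\}$, then $c=0$.*

*Proof.* Choose $s_0,\dots,s_k$ with every nonempty subsum $s_J$ nonzero. The $(k+1)$-st difference of $f$ vanishes, so $0=\sum_J(-1)^{|J|}f(s_J)=-c$. ∎

Let $X=D^n\oplus0$ and $Y=0\oplus D^n$. The group $G$ is transitive on Lagrangians, and $P$ is the stabiliser of $X$. The Lagrangians opposite (that is, complementary) to $X$ are the $x(t)Y$. We use the following result [KT, 2.3].

> **(★)** Any finitely many Lagrangians have a common opposite.

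Let $\Omega=\Omega^{-1}$ be the set of $g$ with $gX$ opposite $X$. Each $g\in\Omega$ is uniquely of the form $pwx(u)$ with $p\in P$. By (★), $G=\Omega\Omega$. For $t\in S_n^\times$ we have
$$x(t)y(-t^{-1})x(t)=\ell(t)w.$$
Hence $E$ contains $w$ and $\ell(S_n^\times)$, it is normal, and $G=E\,\ell(GL_n)$. In particular, $E$ is transitive on Lagrangians. For $n\ge2$ it contains $\ell(SL_n)$, because the transvection $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is a product of hermitian matrices.

For $n=1$, apply Lemma 1 to $s\mapsto x(sts)\in(P\cap E)^{\rm ab}$, where $s\in S_1$. It shows that $x(S_1)\subseteq[P\cap E,P\cap E]$. For $n\ge2$, the matrices $v\lambda v^*$ with $v\in D^n$ and $\lambda\in S_1$ generate $S_n$, and $SL_n$ is transitive on nonzero vectors. Lemma 1, applied to $v\mapsto x(v\lambda v^*)\in Q^{\rm ab}$, shows that $Q$ is perfect. Thus $E_n$ is perfect for all $n\ge1$.

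Call a pair $(g,g')$ *generic* if $g,g',gg'\in\Omega$. The next lemma is Weil's idea of partially defined cocycles, as used in [KT, §8]. We write central kernels additively.

**Lemma 2.** *Let $E\le\Gamma\le G$, and let $A$ be an abelian group.*

*(a) Let $c$ be an $A$-valued function on the generic pairs of $\Gamma$ that satisfies the cocycle identity whenever all four terms are defined. Then some central extension of $\Gamma$ by $A$ has a section $\sigma$ over $\Omega\cap\Gamma$ with $\sigma(g)\sigma(g')=c(g,g')\cdot\sigma(gg')$ for generic pairs.*

*(b) In any central extension of $\Gamma$, a section over $\Omega\cap\Gamma$ that is multiplicative on generic pairs extends to a splitting.*

*Proof.* In the homogeneous bar resolution, consider the tuples $(g_0,\dots,g_k)$ with $g_i^{-1}g_j\in\Omega$ for $i\ne j$. They span a subcomplex that is degreewise a free direct summand. By (★), every cycle in the augmented subcomplex can be coned off, so the subcomplex is itself a resolution. Restriction of cochains is therefore a surjective quasi-isomorphism, and every cocycle on the subcomplex extends. This proves (a).

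In (b), the class of the extension restricts to zero, so a splitting exists. The given section differs from it by a 1-cocycle on the subcomplex, and that cocycle extends to a homomorphism. ∎

## 3. A presentation of $V$

The operation $\oplus$ is commutative on our congruence classes, since the determinant of a block swap can be corrected by a sign on one block.

Put $\{a\}=\langle ata^*\rangle-\langle t\rangle$. If $\det a=\det b$, then $a^{-1}\oplus b$ has determinant 1 and carries $ata^*\oplus s$ to $t\oplus bsb^*$. So $\{a\}$ depends only on $\det a$, and defines a homomorphism $K_1\to V$.

The two Schur complements of $\left(\begin{smallmatrix}r&1\\1&s\end{smallmatrix}\right)$ give
$$\langle r\rangle+\langle s-r^{-1}\rangle=\langle s\rangle+\langle r-s^{-1}\rangle\tag{1}$$
whenever $r,s,r-s^{-1}\in S_n^\times$.

A nondegenerate hermitian form has an orthogonal basis unless it is alternating. The exception can occur only in characteristic 2 with trivial involution [Bo, §6]. Rescaling one basis vector shows that a non-alternating $t\in S_n^\times$ is $SL_n$-congruent to a diagonal matrix. This always applies to $t\oplus1$. Hence the elements $\langle t\rangle-\langle1\rangle$ with $t\in S_1^\times$ generate $V$.

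**Proposition 3.** *A function $\varphi:S_1^\times\to A$ has the form $\varphi(t)=f(\langle t\rangle-\langle1\rangle)$ for a homomorphism $f:V\to A$ if and only if*
$$\varphi(at\bar a)=\varphi(t)+\varphi(a\bar a),\tag{R1}$$
$$\varphi(r)+\varphi(s-r^{-1})=\varphi(s)+\varphi(r-s^{-1})\tag{R2}$$
*for all $a\in D^\times$ and $r,s,t\in S_1^\times$ with $rs\ne1$.*

*Proof.* Necessity was shown above. For sufficiency we adapt Witt's chain equivalence argument, keeping track of determinants and of characteristic 2.

By (R1), $\varphi(1)=0$, and $\chi(a)=\varphi(a\bar a)$ defines a homomorphism $K_1\to A$ with $\chi(-1)=0$. For $t\in S_k^\times$, consider $b(u,v)=utv^*$ and $q(u)=b(u,u)$ on row vectors. For an orthogonal basis $e=(e_1,\dots,e_k)$, put
$$\Phi(t,e)=\sum_i\varphi(q(e_i))-\chi(\det e).$$
This is unchanged by permuting or rescaling the $e_i$. We show that it is independent of $e$.

Suppose $k=2$, and let $e,e'$ be orthogonal bases that do not agree up to order and scaling. We may assume $b(e_1,e_1')=1$. Put $r=q(e_1)$ and $s=q(e_1')$. After scaling, $e_2=e_1'-r^{-1}e_1$ and $e_2'=e_1-s^{-1}e_1'$. The two determinants agree up to sign, so (R2) gives the claim.

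It follows that, in any dimension, $\Phi$ is invariant under *moves*. A move replaces two basis vectors by another orthogonal basis of their span.

Now let $e,e'$ be orthogonal bases with $k\ge3$. Call the elements $a+\bar a$ *traces*. Adjoining the same new orthogonal vector to both bases does not change $\Phi(t,e)-\Phi(t,e')$. So we may assume:

> (†) If some element of $S_1$ is not a trace, then $q(e_k')$ is not a trace.

It suffices to move $e$ to a basis containing $v=e_1'$. We can then continue inductively in $v^\perp$, where (†) persists.

Among the bases reachable from $e$, choose one in which $v$ has the least number $p$ of nonzero coordinates. After scaling and reordering, $v=e_1+\dots+e_p$. Suppose $p\ge2$. If $q(e_i)+q(e_j)\ne0$ for some $i<j\le p$, a move makes $e_i+e_j$ a basis vector and lowers $p$. So all these sums vanish. Since $q(v)\neq0$, it follows that $p\ge3$, the characteristic is 2, and $q(e_1)=\dots=q(e_p)=:c$.

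We therefore obtain a contradiction if we reach a basis in which $v$ has $p$ components whose $q$-values are not all equal.

*Case $p<k$.* By Lemma 1 there is $\lambda\neq0$ such that $u=e_1+\lambda e_k$ has $q(u)\ne0$. Write $e_1=u_1+u_2$ with $u_1\in Du$ and $u_2\perp u$. Both vectors are nonzero, so they form an orthogonal basis of the span of $e_1,e_k$. From $q(u_1)+q(u_2)=c$ we get
$$q(u_1+e_2)=q(u_2)\notin\{0,c\}.$$
A second move makes $u_1+e_2$ a basis vector. The decomposition $v=(u_1+e_2)+u_2+e_3+\dots+e_p$ gives the contradiction.

*Case $p=k$.* Write $e_k'=\sum\lambda_ie_i$. Orthogonality to $v$ gives $\sum\lambda_i=0$. Hence
$$q(e_k')=\sum_{i<j}(\lambda_ic\bar\lambda_j+\lambda_jc\bar\lambda_i)$$
is a trace. By (†), every element of $S_1$ is a trace.

The set $S_1$ is infinite [KT, §2], so we can choose $c'\in S_1\setminus\{0,c\}$. Put $z=e_1+e_2$ and $u_1=c'c^{-1}e_1+\beta z$. Then
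$$b(u_1,z)=c',\qquad q(u_1)=c'c^{-1}c'+\beta c'+c'\bar\beta.$$
Choose $\beta$ so that $q(u_1)=c'$. Then $u_1$ and $u_2=z-u_1$ are orthogonal, and both have value $c'$. The decomposition $v=u_1+u_2+e_3+\dots+e_p$ gives the contradiction.

Thus $\Phi(t)$ is well defined for diagonalisable $t$. It is additive, and $\Phi(ata^*)=\Phi(t)+\chi(\det a)$. Since $\Phi(1)=0$, the rule $\langle t\rangle\mapsto\Phi(t\oplus1)$ defines a homomorphism $B\to A$. Its restriction to $V$ is the required $f$. ∎

## 4. The refined Maslov class

For $g\in\Omega$, define $z(g)\in S_n$ by $gX=x(z(g))Y$. For a generic pair put
$$\tau(g,g')=z(g^{-1})-z(g')\in S_n^\times.$$
For $p=x(u)\ell(a)$ we have $z(pg)=u+az(g)a^*$ and $z(gp)=z(g)$. Hence, for any $p'\in P$,
$$\tau(pg,g'p')=\tau(g,g'),\qquad \tau(gp^{-1},pg')=a\,\tau(g,g')\,a^*.\tag{2}$$
Also $z(w^{\pm1}g)=-z(g)^{-1}$ when $z(g)$ is invertible. With $r=z(g^{-1})$ and $s=-z(g'')$, this gives
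$$\tau(g,w)=r,\quad\tau(gw,g'')=s-r^{-1},\quad\tau(w,g'')=s,\quad\tau(g,wg'')=r-s^{-1}.\tag{3}$$

The invariant $\kappa$ of [KT] is $G$-invariant and cyclically symmetric, and $\kappa(X,Y,x(t)Y)$ is the form $t$. So $\kappa(X,gX,gg'X)$ is the form $\tau(g,g')$. By [KT, 8.6], the Witt class of $\tau$ represents $m$ on generic pairs.

Let $E\le\Gamma\le G$ be arbitrary, and put $P_\Gamma=P\cap\Gamma$. A *$P$-split extension* is a central extension of $\Gamma$ by $A$ together with a splitting over $P_\Gamma$. These are classified by $H^2(\Gamma,P_\Gamma;A)$.

In such an extension we identify $P_\Gamma$ with its lift. Put
$$y(t)=\dot w\,x(-t)\,\dot w^{-1},\qquad \mathbf w(t)=x(t)y(-t^{-1})x(t),\qquad\mathbf w=\mathbf w(1),$$
where $\dot w$ is any lift of $w$. Define $\varphi(t),\psi(a)\in A$, for $t\in S_n^\times$ and $\ell(a)\in\Gamma$, by
$$\ell(t)\mathbf w=\varphi(t)\cdot\mathbf w(t),\qquad \mathbf w\ell(a)\mathbf w^{-1}=\psi(a)\cdot\ell(a^{-*}).\tag{4}$$
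Then $\varphi(1)=0$, and $\psi$ is a homomorphism.

**Lemma 4.** *The section $\sigma(pwx(u))=p\,\mathbf w\,x(u)$ satisfies*
$$\sigma(g)\sigma(g')=\varphi(\tau(g,g'))\cdot\sigma(gg')$$
*on generic pairs. The function $\varphi$ satisfies (R2) for $n\times n$ matrices, and $\varphi(ata^*)=\varphi(t)+\psi(a)$. It determines the class in $H^2(\Gamma,P_\Gamma;A)$.*

*Proof.* Let $d(g,g')=\sigma(g)\sigma(g')\sigma(gg')^{-1}$. For $p=x(u)\ell(a)\in P_\Gamma$ we have $\sigma(pg)=p\sigma(g)$ and $\sigma(g)p=\psi(a)\cdot\sigma(gp)$. Thus
$$d(pg,g'p')=d(g,g'),\qquad d(gp^{-1},pg')=d(g,g')+\psi(a).\tag{5}$$
Use the first rules of (2) and (5), and their second rules with $p=x(u)$. They reduce the equality $d=\varphi\circ\tau$ to the pairs $(wx(-t),w)$, for which $\tau=t$. By (4),
$$\ell(t)\mathbf w=\varphi(t)\cdot x(t)\,\mathbf w\,x(t^{-1})\,\mathbf w^{-1}x(t).$$
This rearranges to the required identity
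$$\mathbf w\,x(-t)\,\mathbf w=\varphi(t)\cdot\ell(t^{-1})x(t)\,\mathbf w\,x(t^{-1}).$$

Associativity and (3) now give (R2). The congruence rule follows from (2) and (5).

Finally, $\varphi$ is additive under Baer sum. If $\varphi=0$, then $\sigma$ extends to a splitting by Lemma 2(b). This splitting agrees with the given one on $P_\Gamma$, because $\sigma(pg)=p\sigma(g)$. So the relative class is zero. ∎

**Proposition 5.** *There is a $P$-split extension $\widehat G$ of $G$ by $V$ with*
$$\varphi(t)=\langle t\rangle-\langle1_n\rangle,\qquad\psi(a)=\{a\}.$$
*Its class $\mu$ maps to $m$.*

*Proof.* Put $c(g,g')=\langle\tau(g,g')\rangle-\langle1_n\rangle$. By (2), the expression
$$c(g,g')+c(gg',g'')-c(g',g'')-c(g,g'g'')$$
is unchanged when $(g,g',g'')$ is replaced by $(gp^{-1},pg',g'')$ or by $(g,g'p^{-1},pg'')$. Indeed, in each case two terms of opposite sign change by the same $\{a\}$. So we may assume $g'=w$, and then the expression vanishes by (3) and (1).

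Lemma 2(a) gives an extension $\widehat G$ with a section $\sigma_0$. For $p\in P$, put $j(p)=\sigma_0(pg)\sigma_0(g)^{-1}$ with $g\in\Omega$. Since $c(pg,g')=c(g,g')$, the elements $g$ and $gg'$ give the same value whenever $(g,g')$ is generic. By (★), the set $\Omega\cap g_1\Omega\cap g_2\Omega$ is never empty, so $j(p)$ is independent of $g$. It follows that $j$ is a splitting over $P$, and $\sigma_0(pg)=j(p)\sigma_0(g)$.

Similarly, $c(gx(u),g')=c(g,x(u)g')$ gives $\sigma_0(gx(u))=\sigma_0(g)j(x(u))$. Hence $\sigma_0=\alpha\cdot\sigma$ for a constant $\alpha\in V$, and $c=\alpha+\varphi\circ\tau$. Taking $\tau=1_n$ gives $\alpha=0$. This proves the formula for $\varphi$, and Lemma 4 gives the one for $\psi$.

The image of $c$ in $W$ differs from the Witt class of $\tau$ by a constant. A constant 2-cochain is a coboundary, so $\mu$ maps to $m$. ∎

## 5. Proof of Theorem A

**Part 1.** Take a $P$-split extension of $\Gamma$ by $A$. We claim that there is a homomorphism $f:V\to A$ with
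$$\varphi(t)=f(\langle t\rangle-\langle1_n\rangle)\quad\text{for all }t\in S_n^\times.\tag{6}$$
For $n=1$ and $\Gamma=G_1$, this follows from Lemma 4 and Proposition 3.

Let $n\ge2$. Then $\psi$ vanishes on the perfect group $SL_n$, so $\varphi$ is invariant under $SL_n$-congruence. Let $E^{(i)}\cong E_1$ act on the $i$-th hyperbolic plane. These subgroups commute and are perfect. Their preimages also commute, since the commutator pairing into $A$ is bimultiplicative. Consequently,
$$\varphi(\operatorname{diag}(t_1,\dots,t_n))=\sum_i\varphi_i(t_i),$$
where $\varphi_i$ belongs to the restricted extension of $E^{(i)}$.

Each $\varphi_i$ satisfies (R2) by Lemma 4. Congruence by signed permutation matrices gives $\varphi_i=\varphi_1$. Congruence by $\operatorname{diag}(a^{-1},a,1,\dots,1)$ gives (R1). Proposition 3 now provides $f$ such that (6) holds for diagonal $t$, and hence for all non-alternating $t$.

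If $t$ is alternating, then $D$ is an infinite field with trivial involution. Choose $\lambda\in D^\times$ with $t-\lambda^{-1}1_n$ invertible. Apply (R2) and (1) with $r=t$ and $s=\lambda1_n$. The other three matrices have nonzero diagonal entries, so (6) holds for them, and therefore for $t$.

The elements $\langle t\rangle-\langle1_n\rangle$ generate $V$, so $f$ is unique. By Lemma 4, the map $f\mapsto f_*\mu$ is a bijection
$$\operatorname{Hom}(V,A)\to H^2(\Gamma,P_\Gamma;A).$$
The group $\Gamma$ is generated by conjugates of $P_\Gamma$, so $H_1(\Gamma,P_\Gamma)=0$. The right side is therefore $\operatorname{Hom}(H_2(\Gamma,P_\Gamma),A)$. As $A$ is arbitrary, $\mu:H_2(\Gamma,P_\Gamma)\to V$ is an isomorphism.

**Stability.** The homomorphism $f$ is determined by $\varphi_1$. For $\widehat G_{n+1}$ we have $\varphi_1(t)=\langle t\rangle-\langle1\rangle$. Its restriction to $G_n$ is therefore isomorphic to $\widehat G_n$ as a $P$-split extension.

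**Part 2.** By §2, the homomorphism $\theta(x(u)\ell(a))=\det a$ embeds $H_1(P_\Gamma)$ in $K_1$. The trivial extension $K_1\times\Gamma$ with splitting $p\mapsto(\theta(p),p)$ has $\varphi(t)=\det t$. So the boundary map $V\cong H_2(\Gamma,P_\Gamma)\to H_1(P_\Gamma)$ is, up to sign, $\det$. The exact sequence of the pair gives the first assertion.

Now let $\Gamma=E$ and $n\geq2$. Since $E$ is perfect, $C=P_E/Q$ equals $\det V$. It is generated by the elements $\det t$ with $t\in S_1^\times$. Since $Q$ is perfect, the Hochschild–Serre spectral sequence gives an exact sequence
$$H_2(Q)\to H_2(P_E)\to\Lambda^2C.$$
The generator $\det s\wedge\det t$ lifts to the torus class of the commuting pair
$$\ell(\operatorname{diag}(s,1,\dots,1))\in E^{(1)},\qquad\ell(\operatorname{diag}(1,t,1,\dots,1))\in E^{(2)}.$$
This class vanishes in $H_2(E^{(1)}\times E^{(2)})$, because it is a cross product of classes in $H_1(E_1)=0$. Hence $H_2(Q)$ and $H_2(P_E)$ have the same image in $H_2(E)$.

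**Part 3.** Let $k$ be the fixed field of the centre of $D$; it is infinite. Let $N=\Gamma\cap\ell(GL_n)$. For $\lambda\in k^\times$, the element $\ell(\lambda1_n)$ is central in $N$ and acts on $S_n$ by $\lambda^2$. A central element acts trivially on homology, so choosing $\lambda^2\ne1$ gives $H_1(N;S_n)=0$. Lemma 1, applied to $\lambda\mapsto\lambda^2s\wedge\lambda^2t$, gives $(\Lambda_{\mathbb Z}^2S_n)_N=0$. Therefore $H_2(N)\cong H_2(P_\Gamma)$.

This settles $\Gamma=G$. For $\Gamma=E$, repeat the torus class argument with $(N,\ell(SL_n))$ in place of $(P_E,Q)$. ∎

## 6. Proof of Theorem B

Let $StU$ be the unitary Steinberg group. It is the universal central extension of $E_\infty=\bigcup E_n$, with kernel $KU_2$ [HO, Ch. 5]. The Steinberg relations give a homomorphism
$$(\tilde x,\tilde\ell):S_\infty\rtimes St(D)\to StU$$
lifting $(x,\ell)$. The standard lift of $y(t)$ is $\tilde y(t)=\dot w\tilde x(-t)\dot w^{-1}$. Put $\tilde w(t)=\tilde x(t)\tilde y(-t^{-1})\tilde x(t)$.

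Let $\pi$ denote a sum of blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The group $L_0$ is generated by the elements $\langle t\rangle-\langle\pi\rangle$, where $t$ and $\pi$ have the same size and determinant. To see this, take $\langle r\rangle-\langle s\rangle\in L_0$ and add the summand $-s^{-1}$ to both matrices.

For such a $t$, and a lift $\gamma\in St(D)$ of $t\pi^{-1}$, put
$$\xi(t,\gamma)=\tilde\ell(\gamma)\,\tilde w(\pi)\,\tilde w(t)^{-1}\in KU_2.$$
We use Sharpe's map in its explicit form: it kills $\tilde\ell(K_2D)$ and sends $\xi(t,\gamma)$ to the class $\langle t\rangle-\langle\pi\rangle$ of the based form $t$. This fixes our sign convention. We show that $\mu$ has these two properties, and that they characterise it.

By stability, the restrictions of the $\widehat G_n$ assemble to a central extension $\widehat E_\infty$. The canonical homomorphism $StU\to\widehat E_\infty$ restricts to $\mu$ on $KU_2$.

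The group $S_\infty\rtimes St(D)$ is perfect by §2. Lifts of a homomorphism from a perfect group to a central extension are unique. So $\tilde x$ and $\tilde\ell$ map to our chosen lifts $x$ and $\ell$. It follows that $\mu$ kills $\tilde\ell(K_2D)$, and that $\tilde w(t)$ maps to $\mathbf w(t)$. By (4),
$$\mu(\xi(t,\gamma))=\ell(t\pi^{-1})\,\mathbf w(\pi)\,\mathbf w(t)^{-1}=\varphi(t)-\varphi(\pi)=\langle t\rangle-\langle\pi\rangle.$$

The extension $StU/\tilde\ell(K_2D)$ splits over $Q_\infty$. So the image of $H_2(Q_\infty)$ lies in $\tilde\ell(K_2D)$, and Theorem A(2) gives $\ker\mu=\tilde\ell(K_2D)$. The elements $\xi(t,\gamma)$ therefore generate $KU_2$ modulo $\tilde\ell(K_2D)$. Thus $\mu$ is Sharpe's map.

The map $V\to W$ sends $L_0$ into $II$. It sends $L_0$ onto $II$, because $II$ is generated by forms of determinant 1 and dimension divisible by 4 [KT, 7.4]. The remaining assertions follow from Proposition 5, stability and Theorem A(2). ∎

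**The information lost by $m$.** The quotient of $B$ by all $\{a\}$ is the Grothendieck group of hermitian forms, whose rank zero part embeds in $W$. Hence
$$\ker(L_0\to II)=\big\{\langle a\bar a\rangle-\langle1\rangle:\ a\bar a\in[D^\times,D^\times]\big\}.$$
For commutative $D$ this is zero, so Theorem A determines the kernel of $m$ itself.

In general it is not zero. Let $D$ be the quaternion division algebra over a $p$-adic field $F$, with its canonical involution. Then $S_1=F$, and the identity map $S_1^\times\to F^\times$ satisfies (R1) and (R2). Thus $\langle-1\rangle-\langle1\rangle\ne0$ in $V$. This element lies in the kernel above, because $-1$ is both a reduced norm and a commutator.

**The restriction $n\ge2$ is necessary.** For Hamilton's quaternions with the canonical involution, $W=\mathbb Z$ and $II=2\mathbb Z$. But $E_1=SL_2(\mathbb R)$, so the image of $H_2(E_1)$ is $4\mathbb Z$.

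## 7. Proof of Theorem C

Take $D=K$, with the nontrivial $F$-automorphism as involution. Then $E_n=SU_{2n}(K/F)$ and $E^{(1)}=SL_2(F)$. Let $\mathfrak n\subseteq W(F)$ be the ideal generated by the forms $\operatorname{diag}(1,-z\bar z)$ with $z\in K^\times$. We use the following published results.

**(a)** The map $\iota:H_2(SL_2F)\to H_2(E_n)$ is surjective ([De] and [Ma, 5.11]; see [KT, 9.10]).

**(b)** Let $\mathrm{st}:H_2(SL_2F)\to K_2F$ be stabilisation, and let $m_F$ be the Maslov class over $F$. Then $(\mathrm{st},m_F)$ identifies $H_2(SL_2F)$ with $K_2F\times_{I^2/I^3}I^2$ ([Su, §6] together with [KT, 9.4]).

**(c)** The map $\mathrm{st}$ equals $\delta\circ\iota$ for a homomorphism $\delta:H_2(E_n)\to K_2F$. Indeed, by [BD, §4], central extensions by $\mathbf K_2$ of a simply connected semisimple $F$-group are classified functorially by the Weyl- and Galois-invariant integral quadratic forms on its coroot lattice. For $SU_{2n}$, take the form with value 1 on the coroots. It restricts on the root subgroup $SL_2$ to the form defining Matsumoto's extension.

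**(d)** The trace form identifies the hermitian Witt group $W$ with $\nu W(F)$, and identifies extension of scalars with multiplication by $\nu$ (Jacobson; see [KT, 9.10]).

**(e)** $I^3\cap\operatorname{Ann}(\nu)=\mathfrak nI^2$. To derive this, let $s_*$ be the Scharlau transfer of a nonzero $F$-linear functional on $K$ with $s(1)=0$. By [EKM, §§34, 40], the sequence $I^3K\xrightarrow{s_*}I^3F\xrightarrow{\nu}I^4F$ is exact, and $I^3K=I^2F\cdot IK$. The transfer of the one-dimensional form $z$ is binary of determinant $-z\bar z$, so it lies in $\mathfrak n$. The projection formula gives one inclusion, and $\nu\mathfrak n=0$ gives the other.

By (b), (c) and (d), the composite $(\delta,m)\circ\iota$ is $(\alpha,q)\mapsto(\alpha,\nu q)$. Its image is the fibre product in Theorem C. By (e), its kernel is $0\times\mathfrak nI^2$. In view of (a), it remains to show that $\iota$ kills this kernel.

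Conjugation by $\ell(\operatorname{diag}(z,z^{-1},1,\dots,1))\in E_n$ acts trivially on $H_2(E_n)$. On $E^{(1)}$ it is conjugation by $\operatorname{diag}(z\bar z,1)$. This automorphism multiplies $\tau$ by $z\bar z$. It fixes $\mathrm{st}$, because it becomes inner in $SL_3(F)$. So it sends $(\alpha,q)$ to $(\alpha,z\bar z\,q)$. Hence $\iota$ kills $(0,q-z\bar z\,q)$ for every $q\in I^2$, and these elements generate $0\times\mathfrak nI^2$. ∎

## 8. Proof of Theorem D

Metabolic forms vanish in $W$. Hence, if $J$ is a totally isotropic subspace of a nondegenerate hermitian space $T$, then $[T]=[J^\perp/J]$.

Let $N$ be a local system of nondegenerate skew-hermitian spaces on $\Sigma$. By Poincaré duality, the cup product makes $H^1(N)=H^1(\Sigma;N)$ a nondegenerate hermitian space, and $\dim H^0(N)=\dim H^2(N)$.

### Part 1

Triangulate $\Sigma$, with $\mathsf v$ vertices, $\mathsf e$ edges and $\mathsf f$ triangles, and order the vertices. Write the fundamental cycle as $\sum\epsilon_\Delta\Delta$. On each closed simplex, identify the fibres of $M_\rho$ by parallel transport. By (★), we can choose a Lagrangian $X_i$ at each vertex so that adjacent ones are opposite. The description of $m$ in §4 gives
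$$m(\rho)=\sum_{\Delta=(0,1,2)}\epsilon_\Delta[\kappa(X_0,X_1,X_2)].$$

As in [Th], represent $\kappa(X_0,X_1,X_2)$ by the $n$-dimensional space
$$T_\Delta=\{(u_0,u_1,u_2)\in X_0\oplus X_1\oplus X_2:\ u_0+u_1+u_2=0\}$$
with the form $h(u_0,u_1')$. Indeed, for $(X,Y,x(t)Y)$ we have $u_0=(-tv,0)$ and $u_1=(0,-v)$, so the form is $v^*tv'$. Thus $m(\rho)=[T]$, where $T$ is the orthogonal sum of the $\epsilon_\Delta T_\Delta$.

Let $Z^1$ and $B^1$ be the simplicial cocycles and coboundaries with coefficients in $M_\rho$. For $\zeta\in Z^1$, write uniquely $\zeta_{ij}=a_{ji}-a_{ij}$ with $a_{ij}\in X_i$ and $a_{ji}\in X_j$. Define $\Theta:Z^1\to T$ on each triangle by
$$u_0=a_{02}-a_{01},\qquad u_1=a_{10}-a_{12},\qquad u_2=a_{21}-a_{20}.$$
These vectors sum to zero because $\zeta$ is a cocycle.

For a second cocycle $\zeta'$, put $\beta_{ij}=h(a_{ij},a_{ji}')$. We have $\zeta_{01}\equiv a_{12}-a_{02}$ modulo $X_2$, and $\zeta_{01}\equiv-a_{01}$ modulo $X_1$. Therefore
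$$
\begin{aligned}
h(\zeta_{01},\zeta_{12}')&=\beta_{12}-h(a_{02},a_{21}')+h(a_{01},a_{12}')\\
&=\beta_{12}-\beta_{02}+\beta_{01}+h(u_0,u_1').
\end{aligned}
$$
The second line uses $a_{21}'\equiv a_{20}'-u_1'$ modulo $X_0$, and $a_{12}'=a_{10}'-u_1'$. The $\beta$ terms cancel on the fundamental cycle. So the form of $T$ pulls back under $\Theta$ to the cup product form. In particular, $\Theta(B^1)\perp\Theta(Z^1)$.

Since the link of each vertex is connected, $\Theta(\zeta)=0$ exactly when each $a_{ij}$ is independent of $j$. So $\ker\Theta$ lies in $B^1$ and has dimension $n\mathsf v$. Using $2\mathsf e=3\mathsf f$, we get
$$\dim B^1=2n\mathsf v-\dim H^0,\qquad\dim Z^1=n\mathsf f+\dim H^2.$$
Hence $\dim\Theta(B^1)+\dim\Theta(Z^1)=n\mathsf f=\dim T$. Thus $\Theta(Z^1)=\Theta(B^1)^\perp$, and $[T]=[Z^1/B^1]$. ∎

### Part 2

By Theorem A(2), $m(\rho)$ lies in the image of $L_0$, which is $II$. We prove
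$$\|[H^1(N)]\|\le(2g-2)\dim N$$
for every $N$ as above, by induction on $\dim N$.

If $H^0(N)=0$, the Euler characteristic gives $\dim H^1(N)=(2g-2)\dim N$. Otherwise, let $R$ be the line spanned by a nonzero invariant vector.

If $R$ is nondegenerate, then $N=R\perp R^\perp$. The space $H^1(R)=H^1(\Sigma;\mathbb Z)\otimes R$ is metabolic, and induction applies to $R^\perp$.

If $R$ is isotropic, put $N'=R^\perp/R$. The maps from $H^1(R^\perp)$ to $H^1(N)$ and to $H^1(N')$ preserve cup products. Since $N/R$ is dual to $R^\perp$, the orthogonal complements of their images are
$$\ker\big(H^1(N)\to H^1(N/R)\big),\qquad\ker\big(H^1(N')\to H^1(N/R)\big).$$
The first kernel is the image of $H^1(R)$. The second is the image of the connecting map from $H^0(N/R^\perp)$. Both of these maps factor through $H^1(R^\perp)$.

So each image of $H^1(R^\perp)$ contains its own orthogonal complement. Both $H^1(N)$ and $H^1(N')$ are therefore Witt equivalent to $H^1(R^\perp)$ modulo its radical. Induction applies to $N'$. ∎

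### Part 3

The case $g=1$ is trivial, so let $g\ge2$. Let $F$ be the fixed field of the involution. We construct $\rho$ with values in $Sp_{2n}(F)\subseteq G_n$.

Represent $q$ by a diagonal form of dimension exactly $4n(g-1)$, and write this form as
$$\bigoplus_{i=1}^{2g-2}(s_i\oplus-r_i),$$
with $r_i,s_i\in GL_n(F)$ diagonal. The signed discriminant is trivial, so $\prod\det(s_ir_i^{-1})$ has the form $z\bar z$. Rescaling one entry makes this product 1 without changing $q$.

From now on, work in the extension $\widehat G$ of $Sp_{2n}(F)$. Put $v_i=\langle s_i\rangle-\langle r_i\rangle$ and $v=\sum v_i$, so that $\det v=1$. It suffices to write $v$ as a product of $g$ commutators in $\widehat G$. Their images then define a representation with $\mu(\rho)=v$, by Milnor's commutator formula [DJ, Lemma 3.1]. Hence $m(\rho)=q$.

Call $a\in GL_n(F)$ *admissible* if it has distinct eigenvalues $\lambda_1,\dots,\lambda_n\in F$ with $\lambda_i\lambda_j\ne1$ for all $i,j$. Since $F$ is infinite, admissible matrices exist with any determinant other than $0,\pm1$.

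Let $\mathcal C(a)$ be the conjugacy class of $\ell(a)$ in $\widehat G$. For admissible $a$, the map $u\mapsto aua^*-u$ is bijective on $S_n$. So $\mathcal C(a)$ contains every element of $P$ whose Levi part is similar to $a$.

The next lemma is a pair of pants construction; compare the real coordinates of Strubel [St].

**Lemma 6.** *Let $a,b,c$ be admissible. Let $v_0=\langle s_0\rangle-\langle r\rangle$ with $r,s_0\in S_n^\times$ and $\det v_0=\det(abc^{-1})$. Then $v_0\cdot\mathcal C(c)\subseteq\mathcal C(a)\mathcal C(b)$.*

*Proof.* Choose $s$ congruent to $s_0$ with $\langle s\rangle+\{ab\}=\langle s_0\rangle$. Then $k=ra^{-*}s^{-1}$ has determinant $\det(bc)$.

We first arrange that $kb^{-*}$ is similar to $c$. For $n=1$ this is automatic. For $n\ge2$, replace $a$ by a conjugate so that $k$ is not scalar. This is possible because $a$ has non-proportional conjugates. Sourour's theorem [So] says that a nonscalar invertible matrix over a field is a product of two matrices with arbitrarily prescribed eigenvalues, subject only to the determinant condition. So $k=c'b'^*$ with $c'$ similar to $c$ and $b'$ similar to $b$. Replace $b$ by $b'$.

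Now put
$$g_1=x(r)\ell(a)x(-s)\in\mathcal C(a),\qquad g_2=\mathbf w\,x(-s^{-1})\ell(b)x(r^{-1})\,\mathbf w^{-1}\in\mathcal C(b).$$
By (4) and Proposition 5,
$$
\begin{aligned}
y(-r^{-1})\,g_1g_2\,y(r^{-1})
&=x(-r)\,\mathbf w(r)\,\ell(a)\,\mathbf w(s)^{-1}\,x(s)\,\mathbf w\ell(b)\mathbf w^{-1}\\
&=\big(\langle s\rangle-\langle r\rangle+\{ab\}\big)\cdot x(-r)\ell(k)x(s)\ell(b^{-*}).
\end{aligned}
$$
This element lies in the conjugacy class $v_0\cdot\mathcal C(c)$. The lemma follows because $\mathcal C(a)\mathcal C(b)$ is invariant under conjugation. ∎

For an admissible $a$, put $b_0=\dots=b_{g-1}=a$ and $b_g=\dots=b_{2g-2}=a^{-1}$. For $0\le i\le2g-2$, put
$$d_i=\det(b_0\cdots b_i)\big/\det(v_1+\dots+v_i).$$
Each $d_i$ is a fixed constant times a positive power of $\det a$. So we can choose $a$ with every $d_i\ne\pm1$.

Choose admissible matrices $c_i$ of determinant $d_i$. Since $d_0=d_{2g-2}=\det a$, we may take $c_0=c_{2g-2}=a$. Lemma 6 gives $v_i\cdot\mathcal C(c_i)\subseteq\mathcal C(c_{i-1})\mathcal C(b_i)$ for $i\ge1$. Therefore
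$$v\cdot\mathcal C(a)\subseteq\mathcal C(a)^g\,\mathcal C(a^{-1})^{g-1}.$$
Conjugacy classes commute as sets, so $v\in\big(\mathcal C(a)\mathcal C(a)^{-1}\big)^g$. Every element of $\mathcal C(a)\mathcal C(a)^{-1}$ is a commutator. ∎
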